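# A Faster Pure Quantum Approximate Optimization Algorithm Based on Erasure and Refill

Claude

*Autonomous unpublished manuscript*

## Abstract

The comparison-and-replacement (CNR) algorithm of Lv and Wang returns the best of $2^p$ uniformly random strings and uses exponentially many qubits. We replace its input by a state prepared with an "erasure and refill" (EAR) operation, and its tournament by quantum minimum finding. Consider any degree-$k$ cost function on $n$ bits, with arbitrary signed weights. Our algorithm reaches relative error $\epsilon$ with polynomially many qubits in time $2^{(1-\gamma)n/2}$ up to a polynomial factor, where $\gamma=\Omega\big(k^{-4}\sqrt{\epsilon\log(1/\epsilon)}\big)$. The best previous worst-case quantum bounds for general $k$ have $\gamma=O(\epsilon\log(1/\epsilon))$. We obtain a similar gain at every level $p$ of the CNR algorithm. For black-box costs with bounded second differences, we show that the optimal $\gamma$ is $\Theta(\sqrt\epsilon\log(1/\epsilon))$.

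## I. INTRODUCTION

Quantum approaches to combinatorial optimization include the adiabatic algorithm [1] and QAOA [2], whose parameters are usually tuned by a classical computer. Lv and Wang [3] proposed an alternative without such tuning, a $p$-level tournament of CNR operations on $2^p$ registers in uniform superposition. They asked whether better input states can be found. We construct one that gives a provable gain for all cost functions of bounded degree.

Let $C(z)$ be a cost function on $z\in\{0,1\}^n$. We say that $C$ has degree $k$ if it is a multilinear polynomial of degree at most $k$, and we assume that its rational coefficients are given. The two families studied in [3] have $k=2$. As in [3], the quality of a string is its relative error

$$\alpha_R(z)=\frac{C(z)-C_{\min}}{R},\qquad R=C_{\max}-C_{\min}>0. \tag{1}$$

Let $A_\epsilon$ be the number of strings with $\alpha_R\le\epsilon$. The main result of [3] is that, with ideal comparisons, the $p$-level algorithm finds such a string with probability

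$$1-\left(1-A_\epsilon/2^n\right)^{2^p}. \tag{2}$$

This is the law of the best of $2^p$ independent samples. For $C(z)=\sum_i z_i$ and $\epsilon\le1/2$ we have $A_\epsilon\le2^{H(\epsilon)n}$, where $H$ is the binary entropy. The algorithm then needs $p\ge(1-H(\epsilon))n-O(1)$. Logarithms are to base 2 throughout.

We say that a quantum algorithm has *savings* $\gamma$ if its time is $2^{(1-\gamma)n/2}$ times a polynomial in the input length. Minimum finding [4] on the uniform input has worst-case savings at most $H(\epsilon)$, by the example above. Following the classical schemes of Hirsch [5] and of Escoffier, Paschos and Tourniaire [6], Buhrman et al. obtained savings by counting near-optimal solutions [7,8]. Gharibian, Le Gall, Mataraarachchi and Tamaki [9] improved the savings for $k$-local Hamiltonians to order $H(\epsilon/k)$, and showed that their count is optimal up to a constant in the exponent. These works measure the error against the total weight of the terms or against the optimum. Short-path algorithms and their successors [10–13] achieve constant savings, but only under conditions on the instance, such as a low density of good solutions. For arbitrary instances and general $k$, we know of no quantum bound beyond $O(\epsilon\log(1/\epsilon))$.

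There has also been classical progress. Alman, Chan and Williams [14] approximate MAX-SAT in time $2^{(1-\tilde\Omega(\epsilon^{1/3}))n}$, and Alman et al. [15] solve degree-$k$ constraint problems exactly in time $2^{(1-\delta_k)n}$ for some $\delta_k>0$. Neither statement gives a time below $2^{n/2}$. Gaspers [16], building on two recent preprints, gives algorithms that are subexponential in the number of constraints. After random sparsification, these are preferable when the error is measured against the total weight. The measure (1) is stricter. A Gaussian weighted 2-edge graph, for example, has total weight $\Theta(n^2)$ but range $\Theta(n^{3/2})$.

In this paper we prove three results. Each algorithm uses polynomially many qubits, needs no quantum random access memory, and succeeds with probability at least $3/4$.

**(a) Relative error.** For every degree-$k$ cost function and every $0<\epsilon\le1$, a string with $\alpha_R\le\epsilon$ can be found with savings

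$$\gamma(k,\epsilon)=2^{-19}k^{-4}\sqrt{\epsilon\log(2/\epsilon)}. \tag{3}$$

**(b) Every level.** Let $1\le p\le n$ be an integer, and let $q_p$ be the $2^{n-p}$-th smallest cost. This is the value that the $p$-level CNR algorithm reaches with constant probability. Let $\sigma_p=(\mathbb E|C-\mathbb EC|^p)^{1/p}$, the expectation being over uniform strings. A string with $C(z)\le q_p+\epsilon\sigma_p$ can be found in time $2^{(1-\gamma')p/2}$ times a polynomial, where $\gamma'=\Omega\big(\sqrt{\epsilon/\log(2/\epsilon)}\big)$ for fixed $k$.

**(c) Black boxes.** For black-box costs whose second differences are $O(R/n^2)$, the optimal savings in query complexity are $\Theta(\sqrt\epsilon\log(1/\epsilon))$ as $\epsilon\to0$.

The improvement is asymptotic in $\epsilon$. We have not optimized the constant in (3), and it is too small to matter at practical accuracies.

Several ingredients are known. Choosing most bits at random and the rest from their local fields appears in [17,18]. The dichotomy between many solutions and predictable solutions goes back to Paturi, Pudlák and Zane [17], and an exact-or-approximate version appears in [10]. Markov's polynomial inequality was applied to bounded low-degree functions in [19], and hashing variables into buckets is standard [20]. Our new step is the estimate (11). It shows that global optimality forces the local fields to be stable under erasure, even when they are small.

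Section II defines the EAR operation. Section III derives (a), (b) and (c) in this order. Section IV applies the analysis to the two families of [3], and Section V concludes.

## II. ERASURE AND REFILL

### A. Erasure and local fields

We regard $C$ as a multilinear polynomial on $[0,1]^n$. Its value at $a$ is the mean cost of a string of independent bits with means $a_i$, so it lies in $[C_{\min},C_{\max}]$. The derivative $\partial_iC(a)$ does not depend on $a_i$.

The erasure has two steps.

1. Draw $w$ uniformly from $\{0,\dots,n\}$. Then draw a block $W$ uniformly among the subsets of $w$ positions.
2. Draw $z_i$ uniformly for each $i\notin W$. Put $a_i=z_i$ outside $W$ and $a_i=1/2$ inside $W$. For $i\in W$, compute the local field $F_i=\partial_iC(a)$.

The *preferred value* of bit $i\in W$ is 0 if $F_i\ge0$ and 1 otherwise.

For every $\delta\in[0,1]$ we have $\binom nw\delta^w(1-\delta)^{n-w}\le1$. Hence each block has probability

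$$\Pr[W]\ge\frac{\delta^{|W|}(1-\delta)^{n-|W|}}{n+1}. \tag{4}$$

The analysis may therefore use any erasure rate $\delta$, although the algorithm does not know it.

### B. Refill controlled by the fields

The refill completes the string.

3. Draw $u$ uniformly from $\{0,\dots,n\}$. Let $I$ consist of the $\min(u,w)$ positions of $W$ with the largest $|F_i|$, with ties broken by index. Independently, give each bit of $I$ its preferred value with probability $3/4$, and draw each other bit of $W$ uniformly.

For any threshold, $I$ is exactly the set of positions of $W$ with $|F_i|$ at or above that threshold with probability at least $1/(n+1)$. When $u=0$ the output is uniform, so every string has probability at least $2^{-n}/(n+1)$. The operation depends on neither $\epsilon$ nor $R$.

The output is a polynomial-time function $G(\omega)$ of a string $\omega$ of fair bits. To make a uniform choice among $m$ objects, we reduce $\lceil\log m\rceil$ fair bits modulo $m$. This lowers the probability of each outcome by a factor of at most 2. There are only constantly many such choices, so we ignore this constant factor below. Hadamard gates followed by a reversible evaluation of $G$ and $C$ then prepare

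$$|\Psi\rangle\propto\sum_\omega|\omega\rangle\,|G(\omega)\rangle\,|C(G(\omega))\rangle. \tag{5}$$

In place of the tournament we use generalized minimum finding [21, Appendix C], which extends [4]. Suppose that a unitary prepares a state whose last register, when measured, gives a value $X$. Given $P>0$, the procedure uses this unitary and its inverse $O(P^{-1/2})$ times. For every $x$ with $\Pr[X\le x]\ge P$, it returns a sample of value at most $x$ with probability at least $3/4$. It does not need to know $x$, and it reuses its qubits.

It thus suffices to bound from below the probability that one EAR sample is good.

## III. THEORETICAL ALGORITHM PERFORMANCE

We first fix notation. Let $z^*$ be a minimizer. For $y\in\{0,1\}^n$ put $D(y)=\alpha_R(z^*\oplus y)$, and extend $D$ multilinearly. Then $D$ has degree at most $k$, maps $[0,1]^n$ into $[0,1]$, and satisfies $D(0)=0$. The normalized cost of flipping bit $i$ of $z^*$ is

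$$\ell_i=\partial_iD(0)=D(e_i)\ge0.$$

We label the bits so that $\ell_1\ge\dots\ge\ell_n$. We write $\mathbf 1_W$ for the indicator vector of $W$, and define

$$f_i(W)=\partial_iD(\tfrac12\mathbf 1_W).$$

Suppose that the bits drawn outside $W$ agree with $z^*$. Then $f_i(W)=(1-2z_i^*)F_i/R$ for $i\in W$, so the preferred value is $z_i^*$ whenever $f_i(W)>0$. Note that $f_i(W)$ does not depend on whether $i\in W$.

A *rate-$\delta$ subset* of a set contains each of its elements independently with probability $\delta$.

**Bounded curvature.** Markov's polynomial inequality [22] states that a polynomial of degree at most $d$, bounded in absolute value by $B$ on $[0,1]$, has derivative bounded by $2d^2B$ there. By applying linear functionals of norm one, the same holds for polynomials with values in a normed space.

Take $a,b\in[0,1]^n$ and $q(t)=D(a+t(b-a))$. Since $|q-\frac12|\le\frac12$, we get $|q'|\le k^2$ and then $|q''|\le2k^4$. Hence, for $t\in[0,1]$,

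$$q'(t)\le q'(0)+2k^4t,\qquad q(t)\le q(0)+tq'(0)+k^4t^2. \tag{6}$$

The choice $a=0$, $b=(1,\dots,1)$ gives $\sum_i\ell_i\le k^2$.

Next let $a\in[0,\frac12]^n$, and let $S$ be the set of $i$ with $\partial_iD(a)<0$. Apply (6) with $b=a+\frac12\mathbf 1_S$. Because $D\ge0$,

$$0\le D(a)-\frac t2\sum_{i\in S}|\partial_iD(a)|+k^4t^2.$$

Take $t=\sqrt{D(a)}/k^2$, or let $t\to0$ if $D(a)=0$. This gives

$$\sum_i\max\{0,-\partial_iD(a)\}\le4k^2\sqrt{D(a)}. \tag{7}$$

So at a point of low cost, the fields that point away from $z^*$ have small total size.

**Stability of the fields.** Fix a set $V$ of positions, and put

$$\Lambda=\sum_{i\in V}\ell_i,\qquad\rho_0=\Lambda/k^4\le1.$$

Let $W$ be a rate-$\rho$ subset of $V$, with $\rho\le\rho_0$, and let $q(t)=D(t\mathbf 1_V)$. Multilinearity and (6) give

$$\mathbb E\,D(\tfrac12\mathbf 1_W)=q(\rho/2)\le\frac{3\Lambda^2}{4k^4},\qquad \mathbb E\sum_{i\in V}f_i(W)=q'(\rho/2)\le2\Lambda. \tag{8}$$

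We use $|f|=f+2\max\{0,-f\}$, the bound (7) and the concavity of the square root to obtain

$$\mathbb E\sum_{i\in V}|f_i(W)|\le2\Lambda+8k^2\sqrt{\frac{3\Lambda^2}{4k^4}}\le9\Lambda\qquad(\rho\le\rho_0). \tag{9}$$

We now show that at a lower rate the fields stay close to the $\ell_i$. Let $K$ be a positive integer. Independently give each element of $V$ the label $r\in\{1,\dots,K\}$ with probability $\rho_0/K$ for each $r$, and no label otherwise. Let $W_r$ be the set of elements with label $r$. For a vector $X\in\mathbb R^V$ that depends on the labels, define the norm

$$\|X\|=\mathbb E_{\rm labels}\sum_{i\in V}|X_i|.$$

For $J\subseteq\{1,\dots,K\}$ put $\Phi(J)=\big(f_i(\bigcup_{r\in J}W_r)\big)_{i\in V}$. The union is a subset of $V$ of rate at most $\rho_0$, so $\|\Phi(J)\|\le9\Lambda$ by (9).

For fixed labels, $\Phi(J)$ is a polynomial of degree at most $k-1$ in the indicator variables of $J$. In its multilinear form, the coefficient of the $r$-th variable is

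$$c_r=\Phi(\{r\})-\Phi(\emptyset)=\big(f_i(W_r)-\ell_i\big)_{i\in V}.$$

Let $g_J(t)$ be the average of $\Phi(J')$ over rate-$t$ subsets $J'$ of $J$, with the labels held fixed. This is a polynomial in $t$ of degree at most $k-1$. It satisfies $\|g_J(t)\|\le9\Lambda$ on $[0,1]$ and $g_J'(0)=\sum_{r\in J}c_r$. Markov's polynomial inequality gives $\|\sum_{r\in J}c_r\|\le18k^2\Lambda$. Applying this to a set and to its complement, we find that for all signs $\xi_r=\pm1$,

$$\Big\|\sum_{r=1}^K\xi_rc_r\Big\|\le36k^2\Lambda. \tag{10}$$

For real numbers $x_r$ and independent uniform signs, Khintchine's inequality [23] and Cauchy–Schwarz give

$$\mathbb E\Big|\sum_r\xi_rx_r\Big|\ge\Big(\frac12\sum_rx_r^2\Big)^{1/2}\ge\frac{1}{\sqrt{2K}}\sum_r|x_r|.$$

Apply this in each coordinate and average over the labels. All $c_r$ have the same norm, so (10) yields $\sqrt{K/2}\,\|c_1\|\le36k^2\Lambda$. In other words, if $W$ is a rate-$\delta$ subset of $V$ with $\delta=\Lambda/(k^4K)$, then

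$$\mathbb E\sum_{i\in V}|f_i(W)-\ell_i|\le\frac{51k^2}{\sqrt K}\,\Lambda. \tag{11}$$

The error in (11) is a small fraction of $\Lambda$, however small $\Lambda$ is, at an erasure rate that is linear in $\Lambda$.

**Probability of the exact optimum.** The numbers $\ell_i$ may have very different sizes. We summarize them by the *stiffness*

$$s=\max_{1\le j\le n}\frac{j^2\ell_j}{n}. \tag{12}$$

We will use the telescoping bound $\sum_{i>b}i^{-2}\le1/(b+\frac12)$, valid for integers $b\ge0$.

Assume that $s>0$, and let $j$ attain the maximum. Put $b=\lfloor j/8\rfloor$ and $V=\{b+1,\dots,n\}$. We have $\ell_i\ge\ell_j$ for $i\le j$, and $\ell_i\le j^2\ell_j/i^2$ for all $i$. Therefore

$$\tfrac78\,j\ell_j\le\Lambda\le16\,j\ell_j. \tag{13}$$

Choose

$$K=2^{28}k^4,\qquad\delta=\frac{\Lambda}{2^{28}k^8}\le2^{-28},\qquad\tau=\frac{\ell_j}{2}.$$

For a rate-$\delta$ subset $W$ of $V$, (11) and (13) give

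$$\sum_{i\in V}\Pr\big[|f_i(W)-\ell_i|\ge\tau\big]\le\frac{51\Lambda}{2^{14}\tau}\le\frac j{10}. \tag{14}$$

Define $X_i(W)$ to be $\log\frac32$ if $f_i(W)\ge\tau$, to be $-1$ if $f_i(W)\le-\tau$, and to be $0$ otherwise.

Given $W$, the outside bits agree with $z^*$ with probability $2^{-(n-|W|)}$. The refill then uses the threshold $\tau R$ with probability at least $1/(n+1)$. In that case it reproduces $z^*$ on $W$ with probability $2^{-|W|+\sum_{i\in W}X_i(W)}$. We sum over $W\subseteq V$ using (4), and apply Jensen's inequality:

$$\Pr[z^*]\ge\frac{2^{-n}(1-\delta)^b}{(n+1)^2}\,\mathbb E\,2^{\sum_{i\in W}X_i(W)}\ge\frac{2^{-n}(1-\delta)^b}{(n+1)^2}\,2^{\delta\sum_{i\in V}\mathbb EX_i(W)}. \tag{15}$$

The last step also uses that $X_i(W)$ is independent of the event $i\in W$.

If $|f_i-\ell_i|<\tau$, then $f_i>-\tau$, and moreover $f_i>\tau$ when $i\le j$. Hence

$$X_i\ge\mathbf 1[i\le j]\log\tfrac32-\mathbf 1\big[|f_i-\ell_i|\ge\tau\big]\log3.$$

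Also $\log(1-\delta)\ge-1.45\,\delta$. By (14) and (13),

$$b\log(1-\delta)+\delta\sum_{i\in V}\mathbb EX_i\ge\delta j\Big(\tfrac78\log\tfrac32-\tfrac1{10}\log3-\tfrac{1.45}8\Big)\ge\frac{\delta j}7\ge\frac{sn}{2^{31}k^8}.$$

We conclude that

$$\Pr[z^*]\ge\frac{2^{-n+sn/(2^{31}k^8)}}{(n+1)^2}. \tag{16}$$

For $s=0$ this bound follows from the branch $u=0$.

**Number of near-optimal strings.** When $s$ is small, many bits are cheap to flip. The last $m=\lceil n/2\rceil$ bits satisfy

$$\sum_{i>n/2}\ell_i\le sn\sum_{i>n/2}i^{-2}\le2s.$$

Flip each of them independently with probability $t$, and call the flip pattern $y$. By (6), $\mathbb ED(y)\le2st+k^4t^2$. Suppose that $0<t\le\frac12$ satisfies

$$2st+k^4t^2\le\epsilon/4. \tag{17}$$

Then $D(y)\le\epsilon$ with probability at least $3/4$. A binomial median is at least the floor of the mean [24], so $|y|\ge\lfloor tm\rfloor$ with probability at least $1/2$. Both events hold with probability at least $1/4$, and each such $y$ has probability at most $t^{\lfloor tm\rfloor}$. Thus $A_\epsilon\ge t^{-\lfloor tm\rfloor}/4$.

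If $tm\ge1$, this is at least $t^{-tm}/(4m)$. If $tm<1$, then $t^{-tm}\le2m$, and the same bound follows from $A_\epsilon\ge1$. In both cases

$$A_\epsilon\ge\frac{1}{4n}\,2^{(n/2)\,t\log(1/t)}. \tag{18}$$

**The main bound.** Put $\lambda=\log(2/\epsilon)$ and

$$s_0=2^{12}k^4\sqrt{\epsilon\lambda},\qquad t=2^{-16}k^{-4}\sqrt{\epsilon/\lambda}.$$

If $s\ge s_0$, the gain in the exponent of (16) is at least $\gamma n$, with $\gamma$ as in (3).

If $s<s_0$, then $2st\le\epsilon/8$ and $k^4t^2\le\epsilon/8$, so (17) holds. Since $\log(1/t)\ge\lambda/2$, the exponent in (18) is at least $nt\lambda/4\ge\gamma n$. Each of the $A_\epsilon$ strings has probability at least $2^{-n}/(n+1)$.

So for every degree-$k$ cost function and every $0<\epsilon\le1$, one EAR sample satisfies

$$\boxed{\;\Pr[\alpha_R(z)\le\epsilon]\ge\frac{2^{-(1-\gamma(k,\epsilon))n}}{4(n+1)^2}.\;} \tag{19}$$

Minimum finding on the state (5) now proves result (a). If (5) is instead used as the input of the CNR tournament, then $p=(1-\gamma)n+O(\log n)$ levels suffice.

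**Every level $p$.** For $p\ll n$ we first reduce the number of variables. Let $T$ consist of $2^{n-p}$ strings of lowest cost, so that $C\le q_p$ on $T$. Put

$$\gamma_1=\gamma(k,\epsilon/32),\qquad\kappa=\lceil\log(3/\gamma_1)\rceil,\qquad m=\lfloor p/\kappa\rfloor.$$

If $m=0$, we output a uniform string, which already meets the bound (22) below. Otherwise, draw a uniform string $x$ and a uniform map $\varphi:\{1,\dots,n\}\to\{1,\dots,m\}$. For $y\in\{0,1\}^m$ define the string $x(y)$ by

$$x(y)_i=x_i\oplus y_{\varphi(i)}.$$

The function $\tilde C(y)=C(x(y))$ has degree at most $k$. We apply EAR to $\tilde C$ and output $x(y)$.

Let $N$ be the number of $y$ with $x(y)\in T$, and let $M=\max_y|\tilde C(y)-\mathbb EC|$. For fixed $y$, the strings $x$ and $x(y)$ are uniform and differ in each bit independently with probability $|y|/m$. Their correlation is $r=1-2|y|/m$.

The two-function hypercontractive inequality [25, Chapters 9 and 10] states that two $r$-correlated uniform strings lie in two given sets of density $\mu$ with probability at most $\mu^{2/(1+|r|)}$. (For $r<0$, complement every bit of one string.) With $v=\min(|y|,m-|y|)$ we have $2/(1+|r|)\ge1+v/m$. Hence $\Pr[x(y)\in T\mid x\in T]\le2^{-\kappa v}$, and summing over $y$ gives

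$$\mathbb E[N\mid x\in T]\le\nu:=2(1+2^{-\kappa})^m. \tag{20}$$

Each $x(y)$ is uniform, so $\mathbb EM^p\le2^m\sigma_p^p$. Therefore

$$\Pr[M>16\sigma_p\mid x\in T]\le2^{p+m}16^{-p}\le\tfrac14.$$

Given $x\in T$, we thus have both $N\le4\nu$ and $M\le16\sigma_p$ with probability at least $1/2$.

Replacing $x$ by $x(y)$ preserves the law of $(x,\varphi)$ and changes neither $N$ nor $M$. On the event $N\ge1$ we write $1=\sum_y\mathbf 1[x(y)\in T]/N$, and obtain

$$\Pr[N\ge1,\ M\le16\sigma_p]=2^{m-p}\,\mathbb E\Big[\frac{\mathbf 1[M\le16\sigma_p]}N\,\Big|\,x\in T\Big]\ge\frac{2^{m-p}}{8\nu}. \tag{21}$$

On this event $\tilde C$ has minimum at most $q_p$ and range at most $32\sigma_p$. If $\tilde C$ is constant, every output is good. Otherwise we apply (19) to $\tilde C$ with error $\epsilon/32$. Since $\log(1+2^{-\kappa})\le\gamma_1/2$ and $m\ge p/\kappa-1$, we arrive at

$$\Pr[C(z)\le q_p+\epsilon\sigma_p]\ge\frac{2^{-(1-\gamma')p}}{128(p+1)^2},\qquad\gamma'=\frac{\gamma_1}{2\kappa}. \tag{22}$$

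For fixed $k$ we have $\kappa=O(\log(2/\epsilon))$, so minimum finding proves result (b).

**Black-box costs.** Finally we drop the degree assumption. Fix $L\ge10$, and suppose that $C$ is given by a value oracle and satisfies $|\partial_i\partial_jC|\le LR/n^2$ for all $i\ne j$. Let $\epsilon\le1/32$.

For the upper bound, put $\delta=\sqrt{\epsilon/(3L)}$. Draw a uniform string and compute its $n$ fields with $n+1$ queries. Then draw $u$ uniformly from $\{0,\dots,n\}$, and give the $u$ bits of largest absolute field their preferred values.

Suppose that the first string is within distance $\delta n$ of $z^*$. Each normalized field is then within $L\delta/n$ of $\ell_i$. With probability at least $1/(n+1)$, the selected bits are exactly those whose normalized field exceeds $L\delta/n$ in absolute value. These fields are positive, so the selected bits receive their values in $z^*$. At most $\delta n$ wrong bits remain, each with $\ell_i\le2L\delta/n$. The output therefore has

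$$\alpha_R\le2L\delta^2+\tfrac12L\delta^2\le\epsilon.$$

The Hamming ball contains at least $2^{H(\delta)n}/\mathrm{poly}(n)$ strings, so minimum finding has savings $H(\delta)$.

For the lower bound, let $n\ge4$ be even, let $z^*$ be uniform among the strings of weight $n/2$, and put $d=\lceil\sqrt{2\epsilon}\,n\rceil\le n/2$. Define

$$C_{z^*}(z)=4\Big(\frac{|z|}n-\frac12\Big)^2-\frac{\max\{0,\,d-|z\oplus z^*|\}^2}{n^2}. \tag{23}$$

Its range is $1+(d/n)^2$, and its second differences are at most $10/n^2$ in absolute value. At distance $d$ or more from $z^*$, it equals its first term and has $\alpha_R\ge2\epsilon/(1+2\epsilon)>\epsilon$. A fixed string is at distance less than $d$ from $z^*$ with probability at most

$$\mu=2^{H(\sqrt{2\epsilon})n}\Big/\binom n{n/2}.$$

Compare a $Q$-query algorithm with its run on the first term of (23) alone. By the hybrid argument [26], the two final states have root-mean-square distance at most $2Q\sqrt\mu$, the mean being over $z^*$. The average success probability is therefore at most $(2Q+1)^2\mu$.

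Thus the optimal savings lie between $H\big(\sqrt{\epsilon/(3L)}\big)$ and $H\big(\sqrt{2\epsilon}\big)$. This proves result (c).

## IV. APPLICATION IN INSTANCES

The two families of [3] illustrate the two cases in the proof of (19). Both have the form $C=\sum_{i<j}J_{ij}\zeta_i\zeta_j$, where $\zeta_i=1-2z_i$ and $J$ is symmetric with zero diagonal. The fields are $F_i=-2\sum_{j\notin W}J_{ij}\zeta_j$, so a sample takes $O(n^2)$ arithmetic operations.

At the optimum, $\ell_i=-2\zeta_i^*(J\zeta^*)_i/R$. Writing $\|J\|$ for the operator norm, we get

$$S_1:=\sum_i\ell_i=\frac{4|C_{\min}|}R,\qquad S_2:=\sum_i\ell_i^2\le\frac{4n\|J\|^2}{R^2},\qquad R\le n\|J\|. \tag{24}$$

Put $b=\lfloor S_1^2/(4S_2)\rfloor$. By Cauchy–Schwarz, the $b$ largest $\ell_i$ sum to at most $S_1/2$. The others sum to at most $sn/(b+\frac12)\le8snS_2/S_1^2$. Together with $s\le\max_jj\ell_j\le S_1$, this gives

$$\Big(\frac{|C_{\min}|}{n\|J\|}\Big)^3\le\frac{S_1^3}{16nS_2}\le s\le\frac{4|C_{\min}|}R. \tag{25}$$

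For the Gaussian weighted 2-edge graph, $\|J\|\le3\sqrt n$ with probability tending to one. Setting the spins greedily in order gains a sum of independent half-normal variables with mean $(\frac23\sqrt{2/\pi}+o(1))n^{3/2}$. Hence $|C_{\min}|\ge n^{3/2}/2$ with probability tending to one, and then $s\ge1/216$. By (16), EAR finds an exact optimum with probability exponentially larger than the $2^{1-n}$ of the uniform input. Specialized algorithms are much faster on this random family [27], so the example only illustrates the mechanism.

For random MAX-2-XOR with edge density $0.6$, the matrix $J$ differs from $0.6$ times the all-ones matrix by a matrix of norm $O(\sqrt n)$, with probability tending to one. Then $|C_{\min}|=O(n^{3/2})$ and $R=\Theta(n^2)$, so $s=O(n^{-1/2})$. This is the case of many good strings. Indeed, a uniform string already has mean relative error $|C_{\min}|/R=O(n^{-1/2})$.

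A worst-case cost function may combine both behaviours at many scales. The bound (19) covers all such functions with the same input state.

## V. DISCUSSION AND CONCLUSION

We have constructed a polynomial-size circuit whose output improves on the uniform input of the CNR algorithm in the worst case. Combined with minimum finding, it reduces the number of qubits from exponential to polynomial. For every fixed degree, it raises the worst-case quantum savings from order $\epsilon\log(1/\epsilon)$ to order $\sqrt{\epsilon\log(1/\epsilon)}$. Counting near-optimal strings cannot give this gain, because $A_\epsilon$ can be as small as $2^{H(\epsilon)n}$. The gain comes from (11), which makes an optimum partly predictable whenever its bits are costly to flip.

The guarantee of [3] is also retained without any error term. Every string has probability at least $2^{-n}/(n+1)$ under EAR, so minimum finding reaches the value $q_p$ with $O(\sqrt n\,2^{p/2})$ state preparations. The sampler is classical, and the quantum speedup over it is quadratic.

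Two questions remain. First, can the constant and the dependence on $k$ in (3) be improved substantially? Second, can quantum savings independent of $\epsilon$ be achieved for every degree? Result (c) is not a lower bound for polynomials, since the functions (23) are not of low degree. It does show that bounded curvature alone cannot take a black-box algorithm beyond order $\sqrt\epsilon\log(1/\epsilon)$.
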